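# A finite-sample Stein phenomenon for autoregressive processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Bayesian predictive density based on the Jeffreys prior can be improved, at a fixed sample size and at every parameter, for stationary Gaussian autoregressive processes of order $p$ under Kullback–Leibler risk. Second-order asymptotics predict an improvement for every complex order and for every real order $p\ge2$. The exact answer is different. For predicting an independent series at least as long as the observed one, the Jeffreys predictive density is inadmissible if and only if $p\ge3$ in the complex model, and if and only if $p\ge6$ in the real model. In these cases another Bayesian predictive density is strictly better at every parameter. In the complex model its improvement is at least a constant times $1/(N+\log^2\gamma_0)$, where $N$ is the sample size and $\gamma_0$ is the variance of the process, and the constant cannot be made arbitrarily large. For forecasting the observed series itself, the Jeffreys predictive density is admissible for every order and every horizon, provided $N\ge2p$.

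## I. Introduction

We study prediction for the stationary autoregressive process
$$Z_t+a_1Z_{t-1}+\dots+a_pZ_{t-p}=\varepsilon_t .\tag{1}$$
In the model $\mathrm{AR}(p;\mathbb C)$, the coefficients are complex and the $\varepsilon_t$ are independent circular-symmetric standard normal variables. In the model $\mathrm{AR}(p;\mathbb R)$, all quantities are real. The parameter $a=(a_1,\dots,a_p)$ ranges over the whole stationarity region $\Theta$. We write $\gamma_0=\gamma_0(a)=E_a|Z_t|^2\ge1$.

We observe $z=(z_1,\dots,z_N)$, with $N\ge p$, and predict $w=(w_1,\dots,w_M)$. There are two standard designs.

- In the *independent design*, $w$ is a stretch of an independent copy of the process. This is the design of Oda and Komaki [1], where the future stretch is infinitely long.
- In the *continuation design*, $w=(z_{N+1},\dots,z_{N+M})$. This is ordinary forecasting.

Let $f_a$ denote densities under the parameter $a$. The risk of a predictive density $\hat f(w\mid z)$ is
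$$R(\hat f\mid a)=E_a\log\frac{f_a(w\mid z)}{\hat f(w\mid z)} .$$
Our baseline is the Bayesian predictive density $\hat f_J$ based on the Jeffreys prior $\pi_J$. The risk improvement of $\hat f$ is
$$\Delta(\hat f\mid a)=R(\hat f_J\mid a)-R(\hat f\mid a)=E_a\log\frac{\hat f(w\mid z)}{\hat f_J(w\mid z)} .\tag{2}$$
We say that $\hat f$ *dominates* $\hat f_J$ if $\Delta\ge0$ on $\Theta$ and $\Delta>0$ somewhere. If no predictive density does so, $\hat f_J$ is *admissible*.

The search for priors that improve on $\pi_J$ has relied on asymptotics. Komaki [2] showed that positive superharmonic functions on the model manifold give improvements at order $N^{-2}$. The expansion was carried over to time series in [3]. Superharmonic priors were constructed for $\mathrm{AR}(p;\mathbb R)$, $p\ge2$, in [4], and for $\mathrm{AR}(2;\mathbb C)$ in [5]. For $\mathrm{AR}(p;\mathbb C)$, Oda and Komaki [1] found a prior whose second-order improvement, for predictive spectral densities, is the constant $2p(p+1)/N^2$.

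These expansions are taken at a fixed parameter. The simulations in [1] show the improvement turning negative near the unit circle, and [2] points out the general gap between asymptotic and exact domination. Exact results are known for normal means [6]–[8], and recent work treats gamma models [9], [10] and infinitely divisible location models [11]. We know of no exact result for the coefficients of a time series.

We obtain the following classification, valid for $M\ge N$ in the independent design and for $N\ge2p$ in the continuation design.

| Is $\hat f_J$ admissible? | $\mathrm{AR}(p;\mathbb C)$ | $\mathrm{AR}(p;\mathbb R)$ |
|---|---|---|
| Independent design | if and only if $p\le2$ | if and only if $p\le5$ |
| Continuation design | for every $p$ | for every $p$ |

For $\mathrm{AR}(p;\mathbb C)$ with $p\ge3$ in the independent design, we prove that there is a prior $\pi^*$ with
$$\Delta(\hat f_{\pi^*}\mid a)\ \ge\ \frac{c_p}{N+\log^2\gamma_0(a)}\qquad\text{for all }a\in\Theta .\tag{3}$$
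No predictive density satisfies (3) with a constant larger than some $C_p<\infty$.

The classification is decided at the boundary of $\Theta$. A root near the unit circle produces a sinusoid of large amplitude, and $\pi_J$ is nearly flat in the logarithm of that amplitude. There can be $p$ such sinusoids in the complex model and $\lfloor p/2\rfloor$ in the real model. An independent series redraws their amplitudes, so the problem resembles a location problem of that dimension, where shrinkage helps from dimension three onward. A continuation keeps the amplitudes almost unchanged and leaves nothing to shrink.

The link between admissibility and potential theory is due to Brown [12] and Eaton [13]. The quadratic form in Section V is the Dirichlet form of the Markov chain studied by Hobert and Robert [14]. Our admissibility proofs use a variant of Blyth's method [15], and our existence proof for $\pi^*$ follows the duality idea of Stein [16]. The main new ingredients are a Hardy inequality for $\pi_J$ along hyperbolic dilations of the roots, and a damping map on $\Theta$ whose effect on the likelihood can be read off from $2p$ observations.

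Section II describes the likelihood and the predictive densities. Section III estimates $\pi_J$ near the boundary. Section IV states the Main Theorem, and Section V proves the inequalities behind (3). Section VI treats the real model. The remaining proofs are in the appendices.

## II. Bayesian predictive densities for autoregressive processes

To handle both models together, put $\beta=2$ in the complex case and $\beta=1$ in the real case. Let $L$ be the lag operator, and write
$$A(\zeta)=1+\sum_{i=1}^pa_i\zeta^i=\prod_{j=1}^p(1-\xi_j\zeta),\qquad \delta_j=1-|\xi_j|^2 .$$
We call $\xi_1,\dots,\xi_p$ the roots. The region $\Theta=\{a:\text{all }|\xi_j|<1\}$ is bounded and open. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $p$.

Let $\Sigma^{(n)}$ be the covariance matrix of $n$ consecutive values. For $n\ge p$, it is classical that $\det\Sigma^{(n)}=1/\phi(a)$, where
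$$\phi(a)=\prod_{i,j=1}^p(1-\xi_i\bar\xi_j);$$
see [17] and [1]. Thus, with a normalizing constant $b_n$,
$$f_a(z_1,\dots,z_n)=b_n\,\phi(a)^{\beta/2}e^{-\beta Q_n(a,z)/2},\qquad Q_n(a,z)=z^*(\Sigma^{(n)})^{-1}z .\tag{4}$$
As in [1], [4], the Jeffreys prior is defined from the Fisher information per observation. In the coordinates $a$, it is
$$\pi_J(da)=\phi(a)^{-\beta/2}\,da .$$

**Lemma II.1.** *For any ordering of the roots, put $P_j(\zeta)=\prod_{l<j}(\zeta-\bar\xi_l)\prod_{l>j}(1-\xi_l\zeta)$. Then*
$$Q_n(a,z)=\sum_{j=1}^p\delta_j\,|P_j(L)z_p|^2+\sum_{t=p+1}^n|A(L)z_t|^2 .\tag{5}$$

*Proof.* We have $\sqrt{\delta_j}\,P_j(L)Z_p=e_j(L)\varepsilon_p$, where
$$e_j(\zeta)=\frac{\sqrt{\delta_j}}{1-\xi_j\zeta}\prod_{l<j}\frac{\zeta-\bar\xi_l}{1-\xi_l\zeta}.$$
These are the Takenaka–Malmquist functions, which are orthonormal on the unit circle. So the $n$ linear forms in (5) have the identity as their covariance matrix, and (5) follows. ∎

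By (5), $Q_n$ extends continuously to the compact set $\overline\Theta$, and $0\le Q_n\le C\|z\|^2$. It is Lipschitz in the roots with constant $C\|z\|^2$.

By a *prior* we mean a Borel measure $\pi$ on $\Theta$ with $0<\int\phi^{\beta/2}d\pi<\infty$. This includes $\pi_J$ and all probability measures. Put
$$m_\pi(z)=\int f_a(z)\,d\pi,\qquad m_\pi(z,w)=\int f_a(z,w)\,d\pi,\qquad \hat f_\pi(w\mid z)=\frac{m_\pi(z,w)}{m_\pi(z)},$$
and write $m_J$ for $m_{\pi_J}$. Both marginals are bounded above. Restricting the integrals to a compact set shows that their logarithms are bounded below by quadratic functions. Hence $R(\hat f_\pi\mid a)$ is finite and continuous in $a$. In particular, (2) is well defined in $[-\infty,\infty)$.

For a finitely supported probability measure $\pi$, the density $\hat f_\pi$ minimizes the Bayes risk [18]. Therefore
$$B(\pi):=\max_{\hat f}\int\Delta(\hat f\mid a)\,d\pi=\int m_\pi(z)\,D_{\mathrm{KL}}\big(\hat f_\pi(\cdot\mid z)\,\big\|\,\hat f_J(\cdot\mid z)\big)\,dz,\tag{6}$$
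and the maximum is attained at $\hat f_\pi$.

The comparison in [1] is made between posterior means of the spectral density $S_a(\omega)=(2\pi)^{-1}|A(e^{-i\omega})|^{-2}$. We use predictive densities because the spectral baseline degenerates at every finite sample size.

**Proposition II.1.** *In $\mathrm{AR}(p;\mathbb C)$, the Jeffreys posterior is proper, but the posterior mean of $S_a(\omega)$ is infinite for every $\omega$ and every $z$.*

*Proof.* By (4), the posterior density is proportional to $e^{-Q_N(a,z)}$, which is bounded above and below on $\Theta$. Moreover, $da$ is a constant multiple of $\prod_{i<j}|\xi_i-\xi_j|^2d\xi$. Keep $\xi_2,\dots,\xi_p$ in small disjoint discs near the origin. The area integral of $|1-\xi_1e^{-i\omega}|^{-2}$ over the part of the unit disc near $e^{i\omega}$ diverges. ∎

## III. The Jeffreys prior near the boundary of the parameter space

The Jacobian of the map from roots to coefficients is a constant times $\prod_{i<j}|\xi_i-\xi_j|^\beta$. Hence
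$$\pi_J\ \propto\ \prod_{j=1}^p\delta_j^{-\beta/2}\prod_{i<j}\chi(\xi_i,\xi_j)^\beta\,d\xi,\qquad \chi(\xi,\xi')=\frac{|\xi-\xi'|}{|1-\xi\bar\xi'|}\le1 .\tag{7}$$
In the real model, (7) holds on each part of $\Theta$ with a fixed number of nonreal roots. There $d\xi$ is the product of area measure for one root of each conjugate pair and length measure for each real root.

The $j$th *mode* of the process is $Y^{(j)}_t=\prod_{l\ne j}(1-\xi_lL)Z_t$. It satisfies
$$Y^{(j)}_t=\xi_jY^{(j)}_{t-1}+\varepsilon_t,\qquad E_a|Y^{(j)}_t|^2=1/\delta_j .\tag{8}$$
If the roots are distinct, partial fractions give
$$Z_t=\sum_{j=1}^pc_jY^{(j)}_t,\qquad c_j=\prod_{l\ne j}\frac{\xi_j}{\xi_j-\xi_l}.\tag{9}$$

Call the roots *$\eta$-separated* if all their mutual distances are at least $\eta$. Put $\delta_*=\min_j\delta_j$, and
$$d=p\quad\text{in }\mathrm{AR}(p;\mathbb C),\qquad d=\lfloor p/2\rfloor\quad\text{in }\mathrm{AR}(p;\mathbb R).$$

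**Lemma III.1.** *Let $R\ge1$ and $0<\eta\le1/4$.*

1. *We have $\gamma_0\ge4^{-p}/\delta_*$. If the roots are $\eta$-separated, then $|c_j|\le\eta^{-p}$ and $\gamma_0\le p^2\eta^{-2p}/\delta_*$.*
2. *We have $\pi_J(\delta_*\ge e^{-R})\le CR^d$. The part of this set where the roots are not $\eta$-separated has measure at most $C\eta^{1/2}R^p$.*
3. *We have $\pi_J(\log\gamma_0\le R)\le CR^d$. For all large $R$, this measure is at least $cR^d$.*

*Proof.* The coefficients of $\prod_{l\ne j}(1-\xi_lL)$ have absolute sum at most $2^p$. Part 1 therefore follows from (8) and (9).

For part 2, replace $\chi$ by $1$ in (7). A complex root, or a conjugate pair in the real model, then carries the measure $\delta^{-1}d\xi$. On $\{\delta\ge e^{-R}\}$, this measure has total mass at most $CR$. It gives mass at most $C\eta R$ to any disc of radius $\eta$ and to the strip $|\operatorname{Im}\xi|\le\eta$. A real root in the real model carries the finite measure $\delta^{-1/2}d\xi$, which gives mass at most $C\eta^{1/2}$ to any interval of length $2\eta$. A union bound over pairs of roots proves part 2.

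The upper bound in part 3 follows from parts 1 and 2. For the lower bound, restrict the roots to modulus at least $1/2$ and to fixed separated sectors. In the real model, take the sectors in conjugate pairs, and keep one root in $[-1/4,1/4]$ if $p$ is odd. On this set $\chi\ge c$ and $\gamma_0\le C/\delta_*$, so (7) gives the bound. ∎

## IV. Main Theorem

**Theorem IV.1 (Main Theorem).** *Consider $\mathrm{AR}(p;\mathbb C)$, with $N\ge p$ and $M\ge1$.*

**(a)** *In the continuation design, $\hat f_J$ is admissible for every $p$, provided $N\ge2p$.*

**(b)** *If $p\le2$, then $\hat f_J$ is admissible in both designs.*

**(c)** *In the independent design, suppose that $p\ge3$ and $M\ge N$. Then there is a prior $\pi^*$ such that*
$$\Delta(\hat f_{\pi^*}\mid a)\ge\frac{c_p}{N+\log^2\gamma_0(a)}\qquad\text{for all }a\in\Theta .$$

**(d)** *In both designs, every predictive density $\hat f$ satisfies*
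$$\inf_{a\in\Theta}\ \big(N+\log^2\gamma_0(a)\big)\,\Delta(\hat f\mid a)\le C_p .$$

*The constants $c_p>0$ and $C_p<\infty$ depend only on $p$.*

The proof is completed in Appendix D.

Parts (c) and (d) give the finite-sample counterpart of the constant improvement in [1]. Summing $2p(p+1)/n^2$ over $N\le n<N+M$ gives a quantity of order $1/N$ when $M\ge N$. For $p\ge3$, part (c) attains this order uniformly over all processes with $\gamma_0\le e^{\sqrt N}$, while remaining strictly better than $\hat f_J$ everywhere else. By part (d), an improvement bounded away from zero on all of $\Theta$ is impossible.

In the situations of parts (a) and (b), no superharmonic prior dominates $\pi_J$, whatever its asymptotic advantage. The two designs remain different even when the predicted values lie far in the future.

**Corollary IV.1.** *Let $N\ge2p$. For predicting any finite set of future values of the observed series, the Jeffreys predictive density is admissible.*

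*Proof.* Multiply a competitor by the Jeffreys conditional density of the omitted intermediate values. This gives a predictive density in the continuation design with the same ratio to the baseline, and hence the same improvement (2). Apply part (a). ∎

The prior $\pi^*$ may depend on $N$ and $M$. It is obtained by compactness, and we do not have a closed form for it. For $p\ge3$, the theorem does not decide admissibility when $M<N$ in the independent design, or when $N<2p$ in the continuation design.

## V. Shrinkage priors on $\mathrm{AR}(p;\mathbb C)$

We prove a lower bound for the Bayes improvement $B(\pi)$. Appendix B converts it into the prior $\pi^*$.

Use hyperbolic polar coordinates for the roots:
$$\xi_j=\tanh(\varrho_j/2)\,e^{i\omega_j},\qquad(\varrho_1,\dots,\varrho_p)=s\,(e_1,\dots,e_p),\qquad s>0,\quad\|e\|=1 .$$
Since $\delta_j^{-1}d\xi_j=\frac12\tanh(\varrho_j/2)\,d\varrho_j\,d\omega_j$, formula (7) becomes
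$$\pi_J=\psi(s,e,\omega)\,s^{p-1}\,ds\,de\,d\omega,\qquad\psi\propto\prod_j\tanh(\varrho_j/2)\prod_{i<j}\chi(\xi_i,\xi_j)^2 .\tag{10}$$

The weight $\psi$ is nondecreasing in $s$. Indeed, $\chi(\xi_i,\xi_j)=\tanh(r_{ij}/2)$, where $r_{ij}$ is the hyperbolic distance between the two roots, and
$$\cosh r_{ij}=\cosh(\varrho_i-\varrho_j)+\big(1-\cos(\omega_i-\omega_j)\big)\sinh\varrho_i\sinh\varrho_j .$$
The right side is nondecreasing in $s$.

**Lemma V.1.** *Along a ray with fixed $(e,\omega)$, the Fisher information $I_N(s)$ of $N$ observations is at most $C(1+N/s^2)$.*

*Proof.* Let a dot denote $\partial/\partial s$. Then $|\dot\xi_j|=e_j\delta_j/2$, so
$$|\partial_s\log S_a(\omega)|\le2\sum_j\frac{|\dot\xi_j|}{1-|\xi_j|}\le2p .$$
Hence $-2p\,\Sigma^{(p)}\le\dot\Sigma^{(p)}\le2p\,\Sigma^{(p)}$. The first $p$ observations therefore contribute
$$\tfrac\beta2\operatorname{tr}\big[\big((\Sigma^{(p)})^{-1}\dot\Sigma^{(p)}\big)^2\big]\le2\beta p^3 .$$

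Each later observation contributes $\beta E_a|\dot A(L)Z_t|^2$, and $\dot A(L)Z_t=-\sum_j\dot\xi_jY^{(j)}_{t-1}$. By (8), the $j$th summand has $L^2$ norm
$$\frac{|\dot\xi_j|}{\sqrt{\delta_j}}=\frac{e_j}{2\cosh(se_j/2)}\le\frac1s .$$
So each later observation contributes at most $\beta p^2/s^2$. ∎

**Proposition V.1 (Hardy inequality).** *Let $p\ge3$. Let $g(z)$ be a real measurable function of at most polynomial growth, with $\int E_ag^2\,d\pi_J<\infty$. Then*
$$\int\frac{E_ag^2}{N+s^2}\,d\pi_J\le C\int\operatorname{Var}_a(g)\,d\pi_J .$$

*Proof.* Along a ray, $H(s)=E_ag$ is smooth. The Cramér–Rao inequality and Lemma V.1 give
$$\frac{s^2}{N+s^2}\,H'(s)^2\le C\operatorname{Var}_a(g).\tag{11}$$

On almost every ray, $\int^\infty H^2s^{p-1}ds<\infty$, because $\psi$ is positive and nondecreasing. Integration by parts and the Cauchy–Schwarz inequality then give, for each $s_0>0$,
$$\int_{s_0}^\infty H^2s^{p-3}ds\le\frac4{(p-2)^2}\int_{s_0}^\infty(H')^2s^{p-1}ds .$$

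The weight $\psi\,s^2/(N+s^2)$ is nondecreasing and vanishes at $s=0$. It is therefore a mixture of indicators of half-lines $(s_0,\infty)$, so it may be inserted on both sides. Integrating over the rays and using (11), we obtain
$$\int\frac{H^2}{N+s^2}\,d\pi_J\le C\int\operatorname{Var}_a(g)\,d\pi_J .$$
Finally, $E_ag^2=H^2+\operatorname{Var}_a(g)$. ∎

**Proposition V.2.** *In the independent design with $M\ge N\ge p\ge3$, every finitely supported probability measure $\pi$ satisfies*
$$B(\pi)\ge c\int\frac{\pi(da)}{N+\log^2\gamma_0(a)} .$$

*Proof.* Discarding coordinates of $w$ decreases the divergence in (6), so we may assume $M=N$. Put
$$g(z)=\sqrt{\frac{m_\pi(z)}{m_J(z)}},\qquad \tilde g(z,w)=\sqrt{\frac{m_\pi(z,w)}{m_J(z,w)}} .$$
Then $\int E_ag^2\,d\pi_J=1$. For a fixed $a\in\Theta$, integration over a ball around $a$ of radius proportional to $(1+\|z\|^2)^{-1}$ shows that $f_a(z)/m_J(z)$ grows at most polynomially. The same is therefore true of $g$.

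The Kullback–Leibler divergence is at least the squared Hellinger distance, so
$$B(\pi)\ge\iint\big(\tilde g(z,w)-g(z)\big)^2m_J(z,w)\,dz\,dw .$$
Both $\tilde g$ and $m_J$ are symmetric in $(z,w)$. By the triangle inequality,
$$4B(\pi)\ge\iint\big(g(z)-g(w)\big)^2m_J(z,w)\,dz\,dw=2\int\operatorname{Var}_a(g)\,d\pi_J .$$

Let $u(z)$ be the Jeffreys posterior mean of $1/(N+s^2)$. Proposition V.1 yields
$$B(\pi)\ge c\int g^2u\,m_J\,dz=c\int E_au(z)\,\pi(da).\tag{12}$$

It remains to bound $u$ from below. Put $\lambda=1-(2+\|z\|^2)^{-1}$, and multiply all roots by $\lambda$. This is the linear map $a_k\mapsto\lambda^ka_k$, whose Jacobian is at least $c$. By Lemma II.1, it changes $Q_N(a,z)$ by at most $C$.

The Jeffreys posterior is proportional to $e^{-\beta Q_N/2}da$. It therefore gives probability at least $c$ to the image $\{\max_j|\xi_j|<\lambda\}$. On this set, $s^2\le p\log^2(4+2\|z\|^2)$. Hence
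$$u(z)\ge\frac{c}{N+\log^2(4+2\|z\|^2)} .$$
Since $\|z\|^2\le2N\gamma_0$ with probability at least $1/2$, we get $E_au\ge c/(N+\log^2\gamma_0)$. Substituting this into (12) completes the proof. ∎

## VI. Generalization of the Main Theorem

In the real model, only conjugate pairs of roots contribute to the growth of $\pi_J$. This doubles the critical order.

**Theorem VI.1.** *Consider $\mathrm{AR}(p;\mathbb R)$, with $N\ge p$ and $M\ge1$.*

1. *Parts (a) and (d) of the Main Theorem, and Corollary IV.1, hold unchanged.*
2. *If $p\le5$, then $\hat f_J$ is admissible in both designs.*
3. *In the independent design with $p\ge6$ and $M\ge N$, there is a prior $\pi^*$ such that $\Delta(\hat f_{\pi^*}\mid a)>0$ for every $a\in\Theta$.*

*Proof.* The proofs of parts (a), (b), and (d) in Appendix D cover both values of $\beta$. Part (b) is proved there under the condition $d\le2$, which now reads $p\le5$.

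Suppose that $d=\lfloor p/2\rfloor\ge3$. Let $\Omega\subset\Theta$ consist of the parameters with $d$ conjugate pairs of modulus at least $1/2$ and, if $p$ is odd, one real root in $[-1/4,1/4]$. Define $s$ and $e$ from the $d$ hyperbolic radii of the pairs. Along each ray, keep the arguments and the real root fixed.

The indicator of $\Omega$ is nondecreasing in $s$. So are the factors $\chi$ between nonreal roots. The factors in (7) that involve the real root are bounded above and below on $\Omega$. Thus, up to bounded factors, the restriction of $\pi_J$ to $\Omega$ has the form (10), with $s^{d-1}$ in place of $s^{p-1}$ and a weight that is nondecreasing in $s$.

The proof of Lemma V.1 is unchanged. Hence Proposition V.1 holds with its left side integrated over $\Omega$. The argument leading to (12) now gives $B(\pi)\ge\int h\,d\pi$, where $h(a)=cE_au(z)$ and $u$ is the posterior mean of $1_\Omega/(N+s^2)$. The function $u$ is bounded and positive, so $h$ is continuous and positive. Lemma B.1 gives the required prior. ∎

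## Appendices

Appendix A bounds the average improvement of an arbitrary predictive density. Appendix B produces a dominating prior from a lower bound on $B$. Appendix C recovers the total power of the modes from $2p$ observations. Appendix D proves the Main Theorem. All four apply to both models.

## Appendix A. An upper bound for the risk improvement

The following variant of Blyth's method allows the approximating prior to be obtained by moving parameters, as well as by reweighting them. Put
$$\ell(\rho,G)=\rho\log(\rho/G)-\rho+G\ge0,\qquad \ell(0,G)=G .$$

**Lemma A.1.** *Let $T:\Theta\to\Theta$ and $F:\Theta\to[0,\infty)$ be measurable, and put*
$$\rho_a(z,w)=F(a)\,\frac{f_{Ta}(z,w)}{f_a(z,w)} .$$
*Let $G(z)>0$ satisfy $\int Gm_J\,dz<\infty$. If $\Delta(\hat f\mid\cdot)\ge0$ on $\Theta$, then*
$$\int F(a)\,\Delta(\hat f\mid Ta)\,d\pi_J\le\int E_a\ell(\rho_a,G)\,d\pi_J .$$

*Proof.* Put $r=\hat f/\hat f_J$. The inequality $\log x\le x-1$, applied to $x=rG/\rho_a$, gives
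$$\rho_a\log r+G\le\ell(\rho_a,G)+Gr .$$
Taking expectations,
$$F(a)\,\Delta(\hat f\mid Ta)+E_aG\le E_a\ell(\rho_a,G)+E_a[Gr].$$
All four terms are nonnegative. Integrate against $\pi_J$. Since $\hat f(\cdot\mid z)$ integrates to one, $\int E_a[Gr]\,d\pi_J=\int Gm_J\,dz=\int E_aG\,d\pi_J$. These finite terms cancel. ∎

**Lemma A.2.** *Put $v=\log(1+\gamma_0)$ and $F=(1+v)^{-\sigma}e^{-\lambda v}$, where $\sigma\ge0$, $\lambda>0$, and $\sigma+\lambda\le1/8$. In either design, if $\Delta(\hat f\mid\cdot)\ge0$ on $\Theta$, then*
$$\int F\,\Delta(\hat f\mid a)\,d\pi_J\le C\int F\left(\frac{\sigma^2}{(1+v)^2}+\lambda^2\right)d\pi_J .\tag{13}$$

*Proof.* Take $T$ to be the identity. Put $V=\log(1+|z_1|^2)$ and $G=(1+V)^{-\sigma}e^{-\lambda V}$.

The variable $W=\big|\log(|z_1|^2/\gamma_0)\big|$ has a law that does not depend on $a$, and $Ee^{W/4}<\infty$. Also $|V-v|\le W$, and hence $1+v\le(1+\min(V,v))(1+W)$. It follows that $D=\log(F/G)$ satisfies
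$$|D|\le\frac W8,\qquad |D|\le\Big(\frac\sigma{1+v}+\lambda\Big)W(1+W).$$
Thus $E_aG\le CF$, which is $\pi_J$-integrable by Lemma III.1. Moreover,
$$\ell(F,G)=F\,(e^{-D}-1+D)\le FD^2e^{|D|}.$$
Take expectations and apply Lemma A.1. ∎

## Appendix B. Existence of a dominating prior

**Lemma B.1.** *Consider the independent design with $M,N\ge p$. Let $h$ be a continuous function on $\Theta$ such that $B(\pi)\ge\int h\,d\pi$ for every finitely supported probability measure $\pi$. Then there is a prior $\pi^*$ with $\Delta(\hat f_{\pi^*}\mid a)\ge h(a)$ for all $a\in\Theta$.*

*Proof.* The densities $f_a(w)$ are bounded uniformly in $a$, so all Bayesian predictive densities have a common upper bound. By Fatou's lemma, the improvement (2) is therefore upper semicontinuous under pointwise convergence of such densities.

Let $a^1,a^2,\dots$ be dense in $\Theta$. Put $\Phi(\pi)=B(\pi)-\int h\,d\pi\ge0$. By (6), $\Phi$ is lower semicontinuous on the simplex of probability measures on $\{a^1,\dots,a^n\}$. Let $\pi_n$ minimize it there.

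Fix $i\le n$, and let $\pi_{n,t}$ be the mixture of $\pi_n$ and the point mass at $a^i$, with weights $1-t$ and $t$. By (6),
$$\Phi(\pi_n)\le\Phi(\pi_{n,t})\le(1-t)\,\Phi(\pi_n)+t\,\big[\Delta(\hat f_{\pi_{n,t}}\mid a^i)-h(a^i)\big].$$
So the bracket is at least $\Phi(\pi_n)\ge0$. Letting $t\downarrow0$ gives
$$\Delta(\hat f_{\pi_n}\mid a^i)\ge h(a^i)\qquad(i\le n).\tag{14}$$

Let $\mu_n$ be the probability measure proportional to $\phi^{\beta/2}\pi_n$. Along a subsequence, $\mu_n$ converges weakly to a probability measure $\mu$ on $\overline\Theta$. By (4), $f_a(w)$ extends continuously to $\overline\Theta$, and it vanishes on the boundary. Hence $\hat f_{\pi_n}$ converges pointwise to
$$q(w\mid z)=\frac{\int_{\overline\Theta}f_a(w)\,e^{-\beta Q_N(a,z)/2}\,\mu(da)}{\int_{\overline\Theta}e^{-\beta Q_N(a,z)/2}\,\mu(da)} .$$
By (14) and Fatou's lemma, $E_{a^i}\log(q/\hat f_J)\ge h(a^i)$ for every $i$. In particular $q$ is not identically zero, so $\mu(\Theta)>0$.

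Define $\pi^*=\phi^{-\beta/2}\mu|_\Theta$. Removing the boundary mass leaves the numerator of $q$ unchanged and can only decrease its denominator. Thus $\hat f_{\pi^*}\ge q$, and $\Delta(\hat f_{\pi^*}\mid a^i)\ge h(a^i)$ for all $i$. Both sides are continuous in $a$, so the inequality holds throughout $\Theta$. ∎

## Appendix C. Recovering the power of the modes

For $\xi$ in the closed unit polydisc and $\alpha\in\mathbb C^p$, put
$$\mathsf V(\xi)\alpha=\Big(\sum_{j=1}^p\alpha_j\xi_j^{\,t-1}\Big)_{t=1}^{2p}\in\mathbb C^{2p}.$$
The next lemma is a stability estimate for Prony's problem. It needs no lower bound on the amplitudes $\alpha_j$.

**Lemma C.1.** *For every sufficiently small $\eta>0$, there is a function $\mathcal N:\mathbb C^{2p}\to[0,\infty)$ with Lipschitz constant at most $C\eta^{-4p}$ such that $\mathcal N(x)\ge|x_1|/\sqrt p$, and*
$$\mathcal N(\mathsf V(\xi)\alpha)=\|\alpha\|\qquad\text{whenever $\xi$ is $\eta$-separated.}$$

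*Proof.* Let $\xi$ and $\xi'$ each be $\eta$-separated. We first show that
$$\big|\|\alpha\|-\|\alpha'\|\big|\le K_0\,\|\mathsf V(\xi)\alpha-\mathsf V(\xi')\alpha'\|,\qquad K_0=C\eta^{-4p}\ge1 .\tag{15}$$

Match $\xi_j$ with $\xi'_l$ if their distance is less than $\eta/4$. Each point has at most one partner. The $2p$ points thus form groups of size one or two, and distinct groups are at distance at least $\eta/4$.

Fix a group, and let $P_0$ be the monic polynomial whose zeros are the points outside it, counted with multiplicity. Multiply $P_0$ by the constant or affine function that interpolates $1/P_0$ on the group. The product has degree at most $2p-1$. It equals one on the group and zero at the other points. Its coefficients are at most $C\eta^{-4p}$, because $|P_0|\ge(\eta/4)^{2p}$ on the group and $|P_0'|\le C$ on the unit disc.

Apply this coefficient vector to $\mathsf V(\xi)\alpha-\mathsf V(\xi')\alpha'$. The result is $\alpha_j-\alpha'_l$ for a matched pair, and $\alpha_j$ or $-\alpha'_l$ for an unmatched point. After reordering and padding with zeros, $\alpha$ and $\alpha'$ therefore differ in norm by at most the right side of (15). This proves (15).

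Now take the McShane extension
$$\mathcal N(x)=\inf_{\xi,\alpha}\big(\|\alpha\|+K_0\|x-\mathsf V(\xi)\alpha\|\big),$$
where $\xi$ ranges over $\eta$-separated tuples. It is $K_0$-Lipschitz, and (15) gives the required values. The lower bound follows from $|x_1|\le\sqrt p\,\|\alpha\|+\|x-\mathsf V(\xi)\alpha\|$. ∎

## Appendix D. Proof of the Main Theorem

Suppose that $\hat f$ dominates $\hat f_J$. All sampling densities are positive and the logarithm is strictly concave, so $(\hat f+\hat f_J)/2$ has strictly positive improvement at every $a$. To prove admissibility, it therefore suffices to show that
$$\Delta(\hat f\mid\cdot)\ge0\ \text{ on }\Theta\quad\Longrightarrow\quad\Delta(\hat f\mid\cdot)=0\quad\pi_J\text{-almost everywhere.}\tag{16}$$

### Proof of (c)

Combine Proposition V.2 with Lemma B.1. ∎

### Proof of (b)

Assume $d\le2$, and take $\sigma>0$ in Lemma A.2. By Lemma III.1, $\pi_J(v\le R)\le C(1+R)^2$. The right side of (13) is therefore at most
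$$C\sigma^2\Big(1+\int_0^\infty(1+R)^{-1-\sigma}dR\Big)+C\lambda^2\Big(1+\int_0^\infty(1+R)^{1-\sigma}e^{-\lambda R}dR\Big)\le C(\sigma+\lambda^\sigma).$$
Let $\lambda\downarrow0$ and then $\sigma\downarrow0$. Monotone convergence gives $\int\Delta(\hat f\mid a)\,d\pi_J=0$, which proves (16). ∎

### Proof of (d)

Suppose that $\Delta(\hat f\mid a)\ge b/(N+\log^2\gamma_0)$ on $\Theta$, with $b>0$. Take $\sigma=0$ in Lemma A.2. By Lemma III.1, the right side of (13) is at most $C\lambda^{2-d}$. Restricting the left side to $\{\log\gamma_0\le1/\lambda\}$ shows that, for small $\lambda$, it is at least
$$\frac{c\,b\,\lambda^{-d}}{N+\lambda^{-2}} .$$
Letting $\lambda\downarrow0$ gives $b\le C$. ∎

### Proof of (a)

Put $n=N+M$, and let $Z=(Z_1,\dots,Z_n)$. In this proof, $C$ may depend on $n$.

Let $\epsilon$ and $\eta$ be small. The letter $K$ denotes a bound of the form $C\eta^{-k}$, where $k$ depends only on $p$. Only finitely many such bounds occur, and their exponents do not depend on $\epsilon$ or $\eta$. We take $\eta=\epsilon^{1/(4k)}$, with $k\ge1$ the largest of these exponents. Then every expression $K\epsilon^{1/2}$ is at most $C\epsilon^{1/4}$.

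*Step 1: the damping map.* Let $\Omega_\epsilon$ be the set of parameters whose roots are $\eta$-separated and satisfy $\delta_*\ge\epsilon\eta$. By Lemma III.1, on $\Omega_\epsilon$ we have $|c_j|\le K$ and $\gamma_0\le K/\epsilon$.

For $a\in\Omega_\epsilon$, put $J=\{j:\delta_j\le\epsilon^{1/2}\}$. Define $Ta$ by keeping the arguments of all roots and replacing
$$\delta_j\quad\text{by}\quad\delta_j+\epsilon|c_j|^2\qquad(j\in J).$$
The other roots are unchanged. Each root moves by at most $K\epsilon$, and conjugate pairs are preserved in the real model. Outside $\Omega_\epsilon$, put $Ta=a$.

We apply Lemma A.1 with
$$F(a)=1_{\Omega_\epsilon}(a)\Big(\frac{\phi(a)}{\phi(Ta)}\Big)^{\beta/2},\qquad G(z)=\exp\Big(-\tfrac\beta2\,\epsilon\,\mathcal N(z_1,\dots,z_{2p})^2\Big),$$
where $\mathcal N$ is given by Lemma C.1. The assumption $N\ge2p$ makes $G$ a function of the observed sample. By (4),
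$$\rho_a=1_{\Omega_\epsilon}(a)\,e^{-\beta D_a/2},\qquad D_a=Q_n(Ta,Z)-Q_n(a,Z).$$

*Step 2: the change in the likelihood.* Fix $a\in\Omega_\epsilon$, and order the roots so that those in $J$ come first. Write $Q=Q_n(a,Z)$. Under $a$, the variable $\beta Q$ has the $\chi^2$ distribution with $\beta n$ degrees of freedom. Also
$$\|Z\|^2\le n\gamma_0Q\le KQ/\epsilon .$$

Passing from $a$ to $Ta$ changes each of $P_j(L)Z_p$ and $A(L)Z_t$ by at most $K\epsilon\|Z\|\le K\epsilon^{1/2}\sqrt Q$. Changing only the weights $\delta_j$ in (5) adds
$$\Gamma=\epsilon\sum_{j\in J}|c_jP_j(L)Z_p|^2\le KQ .$$
By the triangle inequality, $\big|\sqrt{Q_n(Ta,Z)}-\sqrt{Q+\Gamma}\,\big|\le K\epsilon^{1/2}\sqrt Q$. Hence
$$|D_a-\Gamma|\le K\epsilon^{1/2}Q .\tag{17}$$
In particular, $\rho_a\le\exp(K\epsilon^{1/2}Q)$, and so $E_a\rho_a^2\le C$ for small $\epsilon$.

*Step 3: comparison with the observed power.* Put $\alpha_j=c_jY^{(j)}_1$. Write $\|\cdot\|_{L^q}$ for moment norms under $a$. By (8) and Gaussianity,
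$$\|\alpha_j\|_{L^4}\le K\epsilon^{-1/2}\quad\text{for all }j,\qquad\|\alpha_j\|_{L^4}\le K\epsilon^{-1/4}\quad\text{for }j\notin J.\tag{18}$$

Let $j\in J$. Every $l<j$ also lies in $J$, and $\zeta-\bar\xi_l=-\bar\xi_l(1-\xi_l\zeta)+\delta_l\zeta$. Therefore
$$\Big|P_j(L)Z_p-\prod_{l<j}(-\bar\xi_l)\,Y^{(j)}_p\Big|\le C\epsilon^{1/2}\|Z\| .$$
By (8), $Y^{(j)}_p-\xi_j^{p-1}Y^{(j)}_1$ has $L^4$ norm at most $C$. Moreover, $1-|\xi_l|\le\epsilon^{1/2}$ for $l\in J$. It follows that $|c_jP_j(L)Z_p|-|\alpha_j|$ has $L^4$ norm at most $K$. Together with (18), this gives
$$\big\|\Gamma-\epsilon\|\alpha\|^2\big\|_{L^2}\le K\epsilon^{1/2}.\tag{19}$$

By (8) and (9), the vector $(Z_1,\dots,Z_{2p})-\mathsf V(\xi)\alpha$ is a linear combination of $\varepsilon_2,\dots,\varepsilon_{2p}$ with coefficients at most $K$. Lemma C.1 shows that $\mathcal N-\|\alpha\|$ has $L^4$ norm at most $K$. Using (18) again,
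$$\big\|\epsilon\mathcal N^2-\epsilon\|\alpha\|^2\big\|_{L^2}\le K\epsilon^{1/2}.\tag{20}$$

Combining (17), (19), and (20), we obtain $\|\log(\rho_a/G)\|_{L^2}\le K\epsilon^{1/2}$. For positive $\rho$ and $G$, one has $\ell(\rho,G)\le\max(\rho,G)\,|\log(\rho/G)|$. Since $G\le1$ and $E_a\rho_a^2\le C$, the Cauchy–Schwarz inequality yields
$$E_a\ell(\rho_a,G)\le K\epsilon^{1/2}\le C\epsilon^{1/4}\qquad(a\in\Omega_\epsilon).$$

Put $R=\log(1/(\epsilon\eta))$. By Lemma III.1, $\pi_J(\Omega_\epsilon)\le CR^p$. Thus
$$\int_{\Omega_\epsilon}E_a\ell(\rho_a,G)\,d\pi_J\le C\epsilon^{1/4}R^p .\tag{21}$$

*Step 4: the remaining parameters.* Outside $\Omega_\epsilon$, we have $\ell(\rho_a,G)=G\le1$. By Lemma III.1, the parameters with $\delta_*\ge\epsilon\eta$ whose roots are not $\eta$-separated contribute at most $C\eta^{1/2}R^p$.

For the parameters with $\delta_*<\epsilon\eta$, Lemmas C.1 and III.1 give
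$$E_aG\le E_a\exp\Big(-\frac{\beta\epsilon}{2p}|Z_1|^2\Big)=\Big(1+\frac{\epsilon\gamma_0}p\Big)^{-\beta/2}\le C\Big(\frac{\delta_*}\epsilon\Big)^{1/2}.$$
Summing over the shells $e^{-R-l-1}\le\delta_*<e^{-R-l}$, $l\ge0$, bounds their contribution by
$$C\eta^{1/2}\sum_{l\ge0}e^{-l/2}(R+l+1)^p\le C\eta^{1/2}R^p .$$
These estimates also show that $\int Gm_J\,dz=\int E_aG\,d\pi_J<\infty$, as Lemma A.1 requires.

*Step 5: conclusion.* Suppose that $\Delta(\hat f\mid\cdot)\ge0$ on $\Theta$. Let $\Omega'_\epsilon$ be the part of $\Omega_\epsilon$ where $J$ is empty. There $Ta=a$ and $F=1$. Lemma A.1, (21), and Step 4 give
$$\int_{\Omega'_\epsilon}\Delta(\hat f\mid a)\,d\pi_J\le C\big(\epsilon^{1/4}+\eta^{1/2}\big)R^p .$$
The right side tends to zero as $\epsilon\downarrow0$, because $\eta$ is a positive power of $\epsilon$ and $R=O(\log(1/\epsilon))$. The sets $\Omega'_\epsilon$ increase to the set of parameters with distinct roots, whose complement is $\pi_J$-null. This proves (16), and hence part (a). ∎
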